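\documentclass[10pt,a4paper]{article}

\usepackage{fullpage,enumerate}
\usepackage{amssymb,amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}

\newenvironment{proof*}{\smallskip\par\noindent\emph{Proof. }\ignorespaces}{\hfill$\Box$\smallskip\par\ignorespaces}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Tren}{T^{\mathrm{ren}}_{\mu\nu}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Riem}{\mathrm{Riem}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bk}{\mathbf{k}}

\title{\textbf{Quantum energy inequalities below the curvature radius}}
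\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Abstract}

Ford and Roman proposed that the quantum energy inequalities of Minkowski space remain valid in a curved spacetime when the sampling scale is small compared with the radius of curvature. This hypothesis underlies the standard constraints on wormholes and warp drives, but in four dimensions it has so far rested on asymptotic and first order calculations. We determine to what extent it holds for the massless, minimally coupled scalar field. Suppose that $|\Riem|\le\kappa$, $|\Ric|\le\kappa_0$ and $|\nabla\Ric|\le\kappa_1$ in a causally well-behaved region of size $r\ll\kappa^{-1/2}$. We prove, non-perturbatively and for all Hadamard states, that spacetime averages of the energy density, renormalized at the scale $r$, obey the flat bound of Fewster and Eveson up to an arbitrarily small relative error and a term $C\kappa\kappa_0\log(1+r\kappa_1/\kappa_0)$. In vacuum and Einstein spacetimes the curvature radius alone therefore suffices. In general it does not. We exhibit ultrastatic metrics which converge to the Minkowski metric in $C^2$ and whose ground state energy density along geodesics tends to $-\infty$ at the rate that the logarithm allows.

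\section{Introduction}\label{sec:intro}

The energy density of a quantum field can be negative \cite{EGJ}. Quantum energy inequalities (QEIs) limit the size and the duration of this effect, cf.\ \cite{KS} for a review. For the massless, minimally coupled scalar field in four-dimensional Minkowski space, Fewster and Eveson \cite{FE} bounded time averages along inertial worldlines. Integrated over space, their inequality reads
\begin{align}
\omega(T^{\mathrm{ren}}_{00}(F^2))&\ge-\frac{1}{16\pi^2}\|\partial_0^2F\|_2^2\label{eq:flat}
\end{align}
for all real test functions $F$ and all Hadamard states $\omega$.

The main applications of QEIs concern curved spacetimes. Ford and Roman \cite{FR} argued that the flat inequalities may still be used there, provided that the sampling scale is small compared with the local radii of curvature and with the distance to any boundary. On this basis they constrained traversable wormholes. The same hypothesis yields the well-known constraints on warp drives \cite{PF97}, and a version of it is an assumption in the semiclassical singularity theorem of \cite{FK}.

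In two dimensions the hypothesis has been justified by conformal methods \cite{Few04}. Less is known in four dimensions. Pfenning and Ford \cite{PF98} found short time asymptotics of difference inequalities in static spacetimes. Fewster and Smith \cite{FS} proved an absolute QEI on every globally hyperbolic spacetime, but their bound is expressed through the Hadamard series. It depends on many derivatives of the curvature and does not tell us at which scale it becomes close to the flat one. Kontou and Olum \cite{KO} evaluated it along geodesics to first order in the curvature, assuming bounds on the Ricci tensor and on its second and third derivatives. They found that there is no first order correction in vacuum.

In this paper we will obtain a bound which is uniform over all metrics with given curvature bounds and which involves no perturbative approximation. Let $\kappa,\kappa_0,\kappa_1$ be the suprema of $|\Riem|$, $|\Ric|$ and $|\nabla\Ric|$ in an observer's frame, over a region of size comparable to $r$ which satisfies a causal condition that excludes Casimir effects. For every sampling profile $F$ and every $\delta>0$ we will show that
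\begin{align}
\omega(\Tren(t^{\mu}t^{\nu}F_r^2))&\ge-\frac{1}{r^4}\left(\frac{\|\partial_0^2F\|_2^2}{16\pi^2}+\delta\right)
-C\kappa\kappa_0\log\left(1+\frac{r\kappa_1}{\kappa_0}\right)\label{eq:intro}
\end{align}
for all Hadamard states, as soon as $\kappa r^2$ is below a threshold. Here $F_r=r^{-2}F(\cdot/r)$ in almost inertial coordinates, $t$ is the unit vector field in the time direction and the renormalization length is $r$. The threshold and $C$ depend only on $F$ and $\delta$. No bound on derivatives of the Weyl tensor is needed, and in vacuum the last term is absent.

We will also show that the logarithm cannot be removed. There are ultrastatic spacetimes, with curvature of size $\kappa$ oscillating at wave number $k$, in which a congruence of geodesic observers measures the mean ground state energy density
\begin{align}
-\frac{\kappa^2}{3840\pi^2}\log k+O(\kappa^2)\,.\notag
\end{align}
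Taken literally, the hypothesis of Ford and Roman is therefore false, both for worldline and for spacetime averages, and (\ref{eq:intro}) is its corrected form. Our positive results concern spacetime averages only.

As in \cite{Few00,FS}, positivity comes from a splitting into positive and negative frequencies. We use it in the form given by Sanders \cite{San}, who pairs the two-point distribution with a second distribution of positive type, whose symmetric part is a delta distribution and whose Fourier transform need not be a step function. We choose this second distribution to be homogeneous and smooth away from the origin. The lower bound then becomes an integral over scales of the classical retarded Green operator, smeared with smooth test functions. Such an expression can be controlled by the basic energy estimate, with very little information about the metric.

The necessary analysis of Green operators occupies Section \ref{sec:expansion}. In Section \ref{sec:qei} we derive the QEI, using coordinates that are constructed in Appendix \ref{app:chart}. The counterexample is the subject of Section \ref{sec:example}, and Section \ref{sec:discussion} comments on the scope of the results.

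\section{On small scale expansions of Green operators}\label{sec:expansion}

The results of this section are purely classical. We write $B_r\subset\R^4$ for the open Euclidean ball of radius $r$ around $0$ and $\eta=\mathrm{diag}(-1,1,1,1)$. Our Fourier transform is $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}\rd x$, and $n(D)$ is the Fourier multiplier with symbol $n$. We fix $F\in C_0^{\infty}(B_1,\R)$ and set
\begin{align}
\|f\|_*&:=\|f\|_{\infty}+\|\partial f\|_{\infty}+\|\partial^2f\|_2\,.\notag
\end{align}
A smooth metric $g$ on $\R^4$ will be called \emph{admissible} when $g=\eta$ outside $B_4$ and $\epsilon:=\|g-\eta\|_*\le\epsilon_1$, where $\epsilon_1>0$ is a sufficiently small constant. Unless stated otherwise, constants $C$ and those implicit in $O(\cdot)$ are independent of $g$ and of the scale parameter $\rho\in(0,1]$.

For a test function $\varphi$ we put $\varphi^{(\rho)}=\rho^{-4}\varphi(\cdot/\rho)$. We fix an even $\theta\in C_0^{\infty}(B_{1/2},\R)$ with $\hat\theta(\xi)=1+O(|\xi|^4)$ and write $f_{\rho}=\theta^{(\rho)}*f$. Note that $\|g_{\rho}-\eta\|_*\le C\epsilon$.

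An \emph{expression of weight $n$} is a finite sum of terms $A(g,F)\,\partial^{\alpha_1}h_1\cdots\partial^{\alpha_m}h_m$, where $A$ is smooth, each $h_i$ is $F$ or a component of $g$, $|\alpha_i|\ge1$ and $\sum_i|\alpha_i|=n$. For $n=0$ we require $A(\eta,0)=0$. The integral of such an expression over $\R^4$ is a \emph{local integral of weight $n$}. A \emph{quasilinear expression} is one of the form
\begin{align}
Z[g]&=Z_0(x,g,\partial g)+Z_1(x,g)\,\partial^2g\notag
\end{align}
with smooth $Z_0,Z_1$ and compactly supported $Z[\eta]$. Expressions of weight two are quasilinear.

\begin{lemma}\label{lem:local}
Let $g$ be admissible.
\begin{enumerate}[(i)]
\item If $c$ is a local integral of weight at most four, then $|c[g]-c[\eta]|\le C\epsilon$.
\item If $Z$ is quasilinear, then $\|Z[g]-Z[\eta]\|_2\le C\epsilon$ and $\|Z[g_{\rho}]-(Z[g])_{\rho}\|_2\le C\rho$.
\end{enumerate}
\end{lemma}
\begin{proof*}
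If a factor in $c$ carries three or more derivatives, then the remaining factors carry at most one. After integrating by parts we may therefore assume that every factor has order at most two. At most two factors then have order two. Estimating these in $L^2$ and the others in $L^{\infty}$ gives (i), and also the first part of (ii).

Both $Z_0[g_{\rho}]$ and $(Z_0[g])_{\rho}$ differ from $Z_0[g]$ by $O(\rho)$ in $L^2$, because $\|g_{\rho}-g\|_{H^1}\le C\rho$ and $\|Z_0[g]\|_{H^1}\le C$. Furthermore, $Z_1[g_{\rho}]-Z_1[g]=O(\rho)$ uniformly. Finally, $Z_1[g]$ has a bounded Lipschitz constant on $B_5$, so its commutator with convolution by $\theta^{(\rho)}$, applied to $\partial^2g$, is $O(\rho)$ in $L^2$.
\end{proof*}

Let $e_0,\ldots,e_3$ be the $g$-orthonormal frame obtained from $\partial_0,\ldots,\partial_3$ by the Gram-Schmidt procedure. We define
\begin{align}
a^{\mu\nu}:=|\det g|^{\frac12}g^{\mu\nu}\,,\qquad Y_A:=F|\det g|^{\frac14}e_A\,,\qquad
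\cD:=\frac12\sum_{A=0}^3Y_A\otimes Y_A\,,\notag
\end{align}
and we collect the components of $a$ and the $Y_A$ in a vector-valued function $\gamma=(a,Y)$. It is a smooth function of $(g,F)$ and it is constant outside $B_4$.

With $\nu(\xi):=\min(|\xi|,|\xi|^{-1})$ we have $\int_0^{\rho_0}\nu(\rho\xi)\frac{\rd\rho}{\rho}\le2\min(1,\rho_0|\xi|)$. Any component $v$ of $\partial^2\gamma$ is the sum of a fixed test function and a function of $L^2$-norm $O(\epsilon)$. The Cauchy-Schwarz inequality therefore gives, for all $A\in L^2(\R^4)$,
\begin{align}
\int_0^{\rho_0}\int\nu(\rho\xi)\,|\hat A(\xi)|\,|\hat v(\xi)|\,\rd\xi\,\frac{\rd\rho}{\rho}&\le C\|A\|_2\,(\rho_0+\epsilon)\,.\label{eq:square}
\end{align}

\begin{definition}\label{def:expansion}
A family of functions $I_g(\rho)$, indexed by the admissible metrics, has a \emph{local expansion} when there are local integrals $c_j$ of weight $4-j$, $j=0,\ldots,4$, such that for all $\rho_0\in(0,1]$
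\begin{align}
\int_0^{\rho_0}\Big|I_g(\rho)-\sum_{j=1}^4c_j[g]\rho^{-j}-c_0[g_{\rho}]\Big|\frac{\rd\rho}{\rho}&\le C(\rho_0+\epsilon)\,.\label{eq:expansion}
\end{align}
\end{definition}

The last coefficient is evaluated on the mollified metric. This is what makes a uniform estimate possible.

\begin{lemma}\label{lem:average}
Let $\varphi_1,\ldots,\varphi_m\in C_0^{\infty}(\R^4,\R)$ and let $\Psi$ be a smooth real function such that the integrand of
\begin{align}
I_g(\rho)&=\rho^{-4}\int\Psi\big(\gamma,\varphi_1^{(\rho)}*\gamma,\ldots,\varphi_m^{(\rho)}*\gamma\big)\rd x\notag
\end{align}
vanishes for large $x$. Then $I_g$ has a local expansion. The same holds for the integral of $I_g$ over a parameter in a compact ball, on which $\Psi$ and the $\varphi_i$ depend smoothly.
\end{lemma}
\begin{proof*}
Let $\cN$ be the space of smooth functions $n$ on $\R^4$ with $n(\xi)=O(|\xi|^{-1})$ at infinity. Every $n\in\cN$ can be written as $n(\xi)=n(0)+i\xi_{\mu}n^{\mu}(\xi)$ with $n^{\mu}\in\cN$. Indeed, we can use Taylor's formula near $0$, take $n^{\mu}=-i\xi_{\mu}|\xi|^{-2}(n-n(0))$ away from $0$, and patch the two together. Hence
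\begin{align}
\int A\,n(\rho D)v\,\rd x&=n(0)\int Av\,\rd x-\rho\int(\partial_{\mu}A)\,n^{\mu}(\rho D)v\,\rd x\,.\label{eq:division}
\end{align}

By Taylor's formula, $\varphi_i^{(\rho)}*\gamma=\hat\varphi_i(0)\gamma+\rho d_i+\rho^2q_i$, where $d_i$ is a constant linear combination of first derivatives of $\gamma$ and
\begin{align}
q_i=n_i^{\mu\nu}(\rho D)\partial_{\mu}\partial_{\nu}\gamma\,,\qquad
n_i^{\mu\nu}(\xi)=\int_0^1(1-s)\,(x^{\mu}x^{\nu}\varphi_i)\hat{\ }(s\xi)\,\rd s\,.\notag
\end{align}
The $n_i^{\mu\nu}$ belong to $\cN$ and are Fourier transforms of finite measures of compact support. Thus $\|q_i\|_2\le C$. The bound on $\partial\gamma$ gives $|d_i|\le C$ and $|\rho d_i+\rho^2q_i|\le C\rho$, so also $\rho|q_i|\le C$. All of these functions are supported in a fixed ball.

We expand $\Psi$ to fourth order in the increments $\rho d_i+\rho^2q_i$. The remainder is $O(\rho^5)$ in $L^1$. A monomial with $k$ factors $\rho d$ and $l$ factors $\rho^2q$ has $L^1$-norm $O(\rho^{k+l+\min(l,2)})$, which is $O(\rho^5)$ when $k+2l\ge5$. Three kinds of contributions to $I_g$ remain.

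If $l=0$ we obtain $\rho^{k-4}$ times a local integral of weight $k$ which contains no second derivatives. If $l=1$ and $k\le2$ we obtain terms $\rho^{k-2}\int A\,n(\rho D)v$, where $A$ has weight $k$, $n\in\cN$ and $v$ is a component of $\partial^2\gamma$. To these we apply (\ref{eq:division}) $2-k$ times. If $l=2$ and $k=0$ we obtain terms
\begin{align}
\int A(\gamma)\,n(\rho D)v\;n'(\rho D)v'\,\rd x&=\int A(\gamma)v\;n(-\rho D)n'(\rho D)v'\,\rd x+O(\rho)\,.\notag
\end{align}
Here we used that $A(\gamma)$ is Lipschitz and that $n(\rho D)$ is convolution with a measure of bounded mass supported in $B_{C\rho}$. Altogether,
\begin{align}
I_g(\rho)&=\sum_{j=1}^4c_j[g]\rho^{-j}+c'[g]+\sum_i\int A_i\,n_i(\rho D)v_i\,\rd x+O(\rho)\,,\notag
\end{align}
where $c_j$ has weight $4-j$, $c'$ has weight four and contains only first derivatives, $A_i$ has weight two, $n_i\in\cN$, and $v_i$ is a component of $\partial^2\gamma$.

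We set $c_0:=c'+\sum_in_i(0)\int A_iv_i\,\rd x$. Because $\|g_{\rho}-g\|_{H^1}\le C\rho$ we have $c'[g_{\rho}]=c'[g]+O(\rho)$. Applying Lemma \ref{lem:local}(ii) to $A_i$ and $v_i$ we then find
\begin{align}
c_0[g_{\rho}]&=c'[g]+\sum_in_i(0)\int A_i\,\hat\theta(\rho D)^2v_i\,\rd x+O(\rho)\,.\notag
\end{align}
Since $|n_i-n_i(0)\hat\theta^2|\le C\nu$, the estimate (\ref{eq:expansion}) follows from Plancherel's theorem and (\ref{eq:square}). In the presence of a parameter all constants are uniform and the coefficient functions in the $c_j$ depend smoothly on it, so we may integrate.
\end{proof*}

Let $G_a^+$ and $G_a^-$ be the retarded and advanced Green operators of $L_a=-\partial_{\mu}a^{\mu\nu}\partial_{\nu}$. Their kernels with respect to the Lebesgue measure coincide with the retarded and advanced kernels of $-\Box_g$ with respect to $\mathrm{dvol}_g$.

\begin{theorem}\label{thm:green}
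Let $\psi\in C_0^{\infty}(B_3,\R)$. Then
\begin{align}
E_g(\rho)&:=\iint\psi^{(\rho)}(x'-x)\,(\cD G_a^+)(x,x')\,\rd x\,\rd x'\notag
\end{align}
has a local expansion, and $|E_g(\rho)-E_{\eta}(\rho)|\le C\epsilon\rho^{-4}$.
\end{theorem}
\begin{proof*}
We insert $1=\int\theta^{(\rho)}(x-p)\rd p$ and substitute $x=p+\rho y$, $x'=p+\rho y'$. This gives
\begin{align}
E_g(\rho)=\rho^{-4}\int\Phi\big(\gamma(p+\rho\,\cdot)\big)\rd p\,,\qquad
\Phi(\bg):=\frac12\sum_A\iint\theta(y)\psi(y'-y)\big((\bY_A\otimes\bY_A)G_{\ba}^+\big)(y,y')\,\rd y\,\rd y'\notag
\end{align}
for $\bg=(\ba,\bY)$. Only $p$ in a fixed ball contribute. We will study $\Phi$ for smooth $\bg$ on $\overline{B_8}$ with $\ba$ close to $\eta^{-1}$ in $C^1$ and $\bY$ bounded in $C^1$. By finite propagation speed, $\Phi$ depends only on the restriction of $\bg$ to $B_7$. We may therefore multiply $\ba-\eta^{-1}$ by a fixed cutoff function in $C_0^{\infty}(B_8)$ which equals $1$ on $B_7$, and we do so without changing notation. The standard energy estimate then yields
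\begin{align}
\|G_{\ba}^{\pm}f\|_{H^1(B_8)}&\le C\|f\|_2\,,\qquad f\in C_0^{\infty}(B_8)\,.\label{eq:energy}
\end{align}

Using a Fourier series we write $\theta(y)\psi(y'-y)$ as a sum of products $\varphi(y)\varphi'(y')$ of test functions on $B_4$, all of whose $C^m$-norms decrease rapidly along the series. Thus $\Phi$ is a sum of terms $\langle f,G_{\ba}^+f'\rangle$, where $f=\partial_{\mu}(\bY_A^{\mu}\varphi)$, $f'=\partial_{\mu}(\bY_A^{\mu}\varphi')$ and $\langle\,,\rangle$ is the bilinear pairing. From (\ref{eq:energy}) and
\begin{align}
\langle f,(G_{\ba}^+-G_{\ba'}^+)f'\rangle&=-\int(\ba-\ba')^{\mu\nu}\,\partial_{\mu}G_{\ba}^-f\,\partial_{\nu}G_{\ba'}^+f'\,\rd y\notag
\end{align}
we see that $\Phi$ is Lipschitz in the $C^1$-norm. This proves the estimate for $E_g-E_{\eta}$.

Now let $\bg_0=(\ba_0,\bY_0)$ be a polynomial of degree at most two in the domain of $\Phi$ and put $h=\bg-\bg_0$. Let $f_0,f_0'$ be the sources built from $\bY_0$, and define
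\begin{align}
\phi=G_{\ba_0}^-f_0\,,\qquad\phi'=G_{\ba_0}^+f_0'\,,\qquad j=f-L_{\ba}\phi\,,\qquad j'=f'-L_{\ba}\phi'\,.\notag
\end{align}
The functions $\phi,\phi'$ are jointly smooth in $y$ and in the coefficients of $\bg_0$. The source $j=(f-f_0)-(L_{\ba}-L_{\ba_0})\phi$ is supported in $B_8$, is linear in $h$ and satisfies $\|j\|_2\le C\|h\|_{H^1(B_8)}$. The same is true of $j'$. Since $G_{\ba}^-f=\phi+G_{\ba}^-j$ and $G_{\ba}^+f'=\phi'+G_{\ba}^+j'$, we have the identity
\begin{align}
\langle f,G_{\ba}^+f'\rangle&=\langle f_0,\phi'\rangle+\langle f-f_0,\phi'\rangle+\langle\phi,j'\rangle+\langle G_{\ba}^-j,j'\rangle\,.\notag
\end{align}
We integrate by parts in the two middle terms, estimate the last one by (\ref{eq:energy}) and sum the series. The result is
\begin{align}
\Phi(\bg)&=\Phi(\bg_0)+\int_{B_8}K(\bg_0,y)\cdot h(y)\,\rd y+O\big(\|h\|_{H^1(B_8)}^2\big)\,,\label{eq:taylor}
\end{align}
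where $\Phi(\bg_0)$ and $K(\bg_0,y)$ are smooth in $y$ and in the coefficients of $\bg_0$.

We apply this with
\begin{align}
\bg(y)=\gamma(p+\rho y)\,,\qquad\bg_0(y)=\sum_{|\alpha|\le2}\frac{y^{\alpha}}{\alpha!}\big((\partial^{\alpha}\theta)^{(\rho)}*\gamma\big)(p)\,,\notag
\end{align}
so that $\bg_0$ is the rescaled second order Taylor polynomial of $\gamma_{\rho}$ at $p$. Both $\ba$ and $\ba_0$ are within $C\epsilon$ of $\eta^{-1}$ in $C^1(B_8)$. After we extend $\Phi$ and $K$ smoothly to all polynomials, the first term of (\ref{eq:taylor}) contributes to $E_g$ a function of the form treated in Lemma \ref{lem:average}. So does the second term, if we regard $y$ as a parameter and use $x=p+\rho y$ as integration variable. The test functions are then $\partial^{\alpha}\theta(\cdot-y)$.

For the last term we use a square function estimate of the kind found in \cite{Dor}. We have $h(y)=(m_y(\rho D)\gamma)(p)$ with
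\begin{align}
m_y(\xi)&=e^{iy\cdot\xi}-\hat\theta(\xi)\Big(1+iy\cdot\xi-\frac12(y\cdot\xi)^2\Big)\,,\notag
\end{align}
and $|m_y(\xi)|+|\partial_ym_y(\xi)|\le C|\xi|^2\nu(\xi)$ for $y\in B_8$. By Plancherel's theorem,
\begin{align}
\rho^{-4}\int\|h\|_{H^1(B_8)}^2\rd p&\le C\int\nu(\rho\xi)^2\,|\widehat{\partial^2\gamma}(\xi)|^2\rd\xi\,.\notag
\end{align}
Because $\nu\le1$, (\ref{eq:square}) shows that this contribution can be absorbed in the right-hand side of (\ref{eq:expansion}).
\end{proof*}

\section{Energy inequalities with curvature bounds}\label{sec:qei}

Let $(M,g)$ be a smooth, time-oriented, globally hyperbolic spacetime of dimension four. We consider the real scalar field with equation $\Box_g\phi=0$. A Hadamard state $\omega$ will enter only through its two-point distribution $\omega_2$. This is a bisolution of positive type, i.e.\ $\omega_2(\bar f,f)\ge0$, with
\begin{align}
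\omega_2(x,x')-\omega_2(x',x)&=i(G^--G^+)(x,x')\,.\label{eq:ccr}
\end{align}
Its wave front set consists of pairs of null covectors $(k,k')$ with $k(t)<0<k'(t)$ for future pointing timelike $t$.

We recall the following standard facts \cite{Rad,Wald,Mor,DF}. Near the diagonal, $\omega_2$ differs by a $C^8$ function from the Hadamard parametrix
\begin{align}
H&=\frac{1}{8\pi^2}\left(\frac{U}{\sigma_+}+V\log\frac{\sigma_+}{\ell^2}\right)\,.\notag
\end{align}
Here $\ell>0$ is a length, $U$ and $V=\sum_nV_n\sigma^n$ are determined by transport equations along geodesics, and the sum is truncated at a fixed, sufficiently high order. If $X$ denotes the components of $\exp_x^{-1}(x')$ in an orthonormal frame, then $\sigma=\frac12\eta(X,X)$, and the subscript $+$ indicates the boundary value $X^0\to X^0+i0$. Denoting coincidence limits by square brackets, the renormalized stress tensor is
\begin{align}
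\omega(\Tren)=[D_{\mu\nu}(\omega_2-H)]+\frac{[V_1]}{4\pi^2}g_{\mu\nu}+\beta_1I_{\mu\nu}+\beta_2J_{\mu\nu}\,,\qquad
D_{\mu\nu}=\nabla_{\mu}\otimes\nabla_{\nu}-\frac12g_{\mu\nu}\nabla^{\lambda}\otimes\nabla_{\lambda}\,.\label{eq:Tren}
\end{align}
The constants $\beta_1,\beta_2$ are free, and $I,J$ are the metric variations of $\int R^2\mathrm{dvol}_g$ and $\int R_{\mu\nu}R^{\mu\nu}\mathrm{dvol}_g$. Moreover:
\begin{enumerate}[(a)]
\item $[V_1]$ is a linear combination of $\Box R$ and scalars quadratic in the curvature. In either argument, $[\Box(\omega_2-H)]$ is a constant multiple of $[V_1]$.
\item $I$ and $J$ are sums of contractions of $\nabla\nabla\Ric$ and $\Riem\otimes\Ric$. They vanish on Einstein spacetimes.
\item $[D_{\mu\nu}V]$, which governs the dependence on $\ell$, is a linear combination of $I_{\mu\nu}$ and $J_{\mu\nu}$ with universal coefficients.
\end{enumerate}
In a chart in which $\partial_0$ is future pointing and timelike we let $t=e_0$ be its normalization, and we write $\omega(\Tren(t^{\mu}t^{\nu}F^2))=\int\omega(\Tren)t^{\mu}t^{\nu}F^2\mathrm{dvol}_g$. If $\Theta$ is a linear combination of $I$ and $J$, then (b) and two integrations by parts show that
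\begin{align}
\int\Theta_{\mu\nu}t^{\mu}t^{\nu}F^2\,\mathrm{dvol}_g&=\int R_{\mu\nu}Z^{\mu\nu}[g]\,\rd x\label{eq:ricci}
\end{align}
for quasilinear expressions $Z^{\mu\nu}$ which are supported in $B_1$.

We first state our QEI in a chart. The geometric version will follow in Theorem \ref{thm:geometric}.

\begin{theorem}\label{thm:chart}
For every $F\in C_0^{\infty}(B_1,\R)$ and $\delta>0$ there are $\epsilon_0,C>0$ with the following property. Let $(M,g)$ have a chart whose range contains $B_3$, with $\partial_0$ future pointing, such that $\epsilon:=\|g-\eta\|_*\le\epsilon_0$, the norm being taken over $B_3$. Assume that every causal curve in $M$ with endpoints in $B_1$ is contained in $B_3$. Then, for $\ell=1$, $\beta_1=\beta_2=0$ and all Hadamard states $\omega$,
\begin{align}
\omega(\Tren(t^{\mu}t^{\nu}F^2))&\ge-\frac{\|\partial_0^2F\|_2^2}{16\pi^2}-\delta-C\epsilon\int_0^1m(\rho)\frac{\rd\rho}{\rho}\,,\label{eq:chart}
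\end{align}
where $m(\rho):=\sup_{|z|\le\rho}\|\Ric(\cdot+z)-\Ric\|_{L^2(B_1)}$ is computed from the coordinate components.
\end{theorem}

The proof rests on an exact formula, for which we need some notation. Let $0<\vartheta<\frac12$. We choose an odd function $s:\R^4\setminus\{0\}\to[-1,1]$ which is smooth, homogeneous of degree zero and equal to $1$ at all $k=(k_0,\bk)$ with $k_0\ge\vartheta|\bk|$. We define the distribution $u$ by $\hat u=1+s\ge0$. Then $u=\delta_0+S$, where $S$ is the principal value of an odd, purely imaginary function which is homogeneous of degree $-4$ and smooth away from $0$. The covectors in $WF(u)$ satisfy $k_0\ge-\vartheta|\bk|$. Hence $u$ can be multiplied by any distribution whose singular directions lie in
\begin{align}
\Gamma&:=\{k\mid k_0>\tfrac12|\bk|\}\,,\notag
\end{align}
cf.\ \cite{Hor} Sec.~8.2. We write $\langle\,\cdot\,,u\rangle$ for the integral of such a product.

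We also fix an even $\zeta\in C_0^{\infty}(B_3,\R)$ with $\zeta\equiv1$ on $B_2$ and apply Theorem \ref{thm:green} to $\psi(z):=iS(z)\,z^{\mu}\partial_{\mu}\zeta(z)$. With the resulting coefficients $c_j$ we set
\begin{align}
\cR_g(\rho)&:=E_g(\rho)-\sum_{j=0}^4c_j[g]\rho^{-j}\,.\notag
\end{align}
Because $g$ is smooth, $c_0[g_{\rho}]-c_0[g]=O(\rho)$ with a constant that depends on $g$. Thus $\cR_g$ is integrable on $(0,1]$ with respect to $\rd\rho/\rho$.

For admissible $g$, the set $N_g=J^+(B_1)\cap J^-(B_1)\subset B_2$ is open and causally convex in $(\R^4,g)$, so it is globally hyperbolic. Given a Hadamard state on $N_g$ we define the distribution
\begin{align}
w(z)&:=\int(\cD\omega_2)(x,x+z)\,\rd x\,,\notag
\end{align}
which has compact support in $B_2$. We have $\hat w(k)=\frac12\sum_A\omega_2(\bar f_A,f_A)\ge0$ with $f_A=|\det g|^{-\frac12}\partial_{\mu}(Y_A^{\mu}e^{-ik\cdot x})$. By the Hadamard condition, $\hat w$ decays rapidly on a conic neighbourhood of the complement of $\Gamma$. Consequently
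\begin{align}
0\le\langle w,u\rangle&=(2\pi)^{-4}\int\hat w(k)(1-s(k))\,\rd k<\infty\,.\label{eq:positive}
\end{align}

\begin{proposition}\label{prop:exact}
There is a sum $\Lambda$ of local integrals of weight at most four such that, for all admissible $g$ and all Hadamard states on $N_g$, with $\ell=1$ and $\beta_1=\beta_2=0$,
\begin{align}
\omega(\Tren(t^{\mu}t^{\nu}F^2))=\langle w,u\rangle-Q[g]\,,\qquad Q[g]:=\Lambda[g]+\int_0^1\cR_g(\rho)\frac{\rd\rho}{\rho}\,.\notag
\end{align}
Moreover, there are quasilinear expressions $Z^{\mu\nu}$ supported in $B_1$ such that $c_0[g]=\int R_{\mu\nu}Z^{\mu\nu}[g]\,\rd x$ for all admissible $g$.
\end{proposition}
\begin{proof*}
In this proof $g$ and $\omega$ are fixed while $\rho\to0$, and error terms need not be uniform. We split $u$ into $u\,\zeta(\cdot/\rho)$ and the rest. On $B_2$ we have, by the homogeneity of $S$,
\begin{align}
u\,(1-\zeta(\cdot/\rho))&=i\int_{\rho}^1\psi^{(\lambda)}\frac{\rd\lambda}{\lambda}\,.\notag
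\end{align}
Because $\psi$ is odd, only the antisymmetric part of $\omega_2$ contributes to $\langle w,\psi^{(\lambda)}\rangle$. By (\ref{eq:ccr}) and $G^-(x,x')=G^+(x',x)$ this pairing equals $-iE_g(\lambda)$. Hence
\begin{align}
\langle w,u\,(1-\zeta(\cdot/\rho))\rangle&=\sum_{j=1}^4\frac{c_j}{j}(\rho^{-j}-1)-c_0\log\rho+\int_0^1\cR_g(\lambda)\frac{\rd\lambda}{\lambda}+o(1)\,.\label{eq:outer}
\end{align}

Near $z=0$ we write $w=w_1+w_2$, where $w_1$ is built from $\omega_2-H$ and $w_2$ from $H$. Since $w_1$ is $C^6$ and $S\zeta$ is odd,
\begin{align}
\langle w_1,u\,\zeta(\cdot/\rho)\rangle=w_1(0)+o(1)&=\int[D_{\mu\nu}(\omega_2-H)]t^{\mu}t^{\nu}F^2\,\mathrm{dvol}_g+o(1)\,.\label{eq:regular}
\end{align}
By (a), this integral differs from $\omega(\Tren(t^{\mu}t^{\nu}F^2))$ by a local integral of weight four.

For $w_2$ we use a scaling expansion as in \cite{HW}. Let a superscript $x,\rho$ denote objects built from the component functions $y\mapsto(g,F)(x+\rho y)$. Under this rescaling $\sigma$, $U$ and $V$ are multiplied by $\rho^{-2}$, $1$ and $\rho^2$, respectively, so
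\begin{align}
(\cD H)(x,x+\rho z)&=\rho^{-4}(\cD H)^{x,\rho}(0,z)+\frac{\log\rho}{4\pi^2}(\cD V)(x,x+\rho z)\,.\label{eq:scaling}
\end{align}
For a function $\mathbf F$ on $B_4$ and a metric $\mathbf g$ on $B_4$ that is $C^3$-close to a constant metric near $\eta$, let $\mathcal J(\mathbf g,\mathbf F):=\langle(\cD H)(0,\cdot),u\zeta\rangle$, with $\cD H$ built from $(\mathbf g,\mathbf F)$.

We claim that $\mathcal J$ is smooth along any smooth family with finitely many parameters $\tau$. Indeed, $(\cD H)(0,z)$ is a finite sum of smooth functions of $(z,\tau)$, multiplied by pull-backs under $(z,\tau)\mapsto X$ of derivatives of the flat distributions $\sigma_+^{-1}$ and $\log\sigma_+$. The singular directions of these flat distributions satisfy $k_0\ge|\bk|$, and $\partial X/\partial z$ is close to the identity. Every covector in the wave front set of $(\cD H)(0,z)$, viewed as a distribution in $(z,\tau)$, therefore has its $z$-component in $\Gamma$. It follows that the product with $u\zeta$ exists and that no covector in its wave front set has vanishing $z$-component. Its integral over $z$ is then smooth in $\tau$, as claimed.

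Now write $(g,F)(x+\rho y)$ as its fourth order Taylor polynomial in $y$ plus $\rho^5$ times a smooth function of $(x,\rho,y)$. Treating the prefactor $\rho^5$ as an independent parameter, we see that omitting the remainder changes $\mathcal J$ by $O(\rho^5)$. On polynomials, $\mathcal J$ is a universal smooth function of the coefficients $\rho^{|\alpha|}\partial^{\alpha}(g,F)(x)$, and it vanishes when $F(x)=0$. Its Taylor coefficient of order $n$ in $\rho$ is thus an expression of weight $n$. Using (\ref{eq:scaling}), the homogeneity of $u$ and $\langle1,u\zeta\rangle=1$, we obtain local integrals $b_j$ of weight $4-j$ such that
\begin{align}
\langle w_2,u\,\zeta(\cdot/\rho)\rangle&=\sum_{j=0}^4b_j\rho^{-j}+\frac{\log\rho}{4\pi^2}\int[D_{\mu\nu}V]t^{\mu}t^{\nu}F^2\,\mathrm{dvol}_g+o(1)\,.\label{eq:singular}
\end{align}

The sum of (\ref{eq:outer}), (\ref{eq:regular}) and (\ref{eq:singular}) is $\langle w,u\rangle$, which does not depend on $\rho$. The divergent terms must therefore cancel, and the finite terms give the first assertion. The cancellation of the logarithms, together with (c) and (\ref{eq:ricci}), gives the formula for $c_0$. It holds for every admissible $g$, because $N_g$ always carries a Hadamard state. We may take the state which agrees with the Minkowski vacuum at early times \cite{FSW}.
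\end{proof*}

\noindent\emph{Proof of Theorem \ref{thm:chart}.}
We first choose $\vartheta$. For the Minkowski vacuum the stress tensor vanishes, so $Q[\eta]=\langle w,u\rangle$, with
\begin{align}
\hat w(k)&=\int\frac{|\mathbf p|}{2}\,|\hat F(k-p)|^2\frac{\rd^3\mathbf p}{(2\pi)^3}\,,\qquad p=(|\mathbf p|,\mathbf p)\,.\notag
\end{align}
As $\vartheta\to0$, dominated convergence in (\ref{eq:positive}) gives
\begin{align}
Q[\eta]\to\frac{2}{(2\pi)^4}\int_{k_0<0}\hat w(k)\,\rd k=\frac{2}{(2\pi)^4}\int_{q_0<0}\frac{q_0^4}{16\pi^2}|\hat F(q)|^2\rd q=\frac{\|\partial_0^2F\|_2^2}{16\pi^2}\,.\notag
\end{align}
We fix $\vartheta$ and $s$ such that $Q[\eta]$ exceeds this limit by at most $\delta/2$.

Next we multiply $g-\eta$ by a fixed function in $C_0^{\infty}(B_3)$ which equals $1$ on $B_2$. We again call the resulting metric on $\R^4$ $g$. It satisfies $\|g-\eta\|_*\le C\epsilon$ and has the same $m$. For small $\epsilon_0$ both $g$ and all $g_{\rho}$ are admissible, and a causal curve in $B_3$ with endpoints in $B_1$ cannot leave $B_2$. By the causal hypothesis, $N_g$ is therefore also a causally convex subset of $M$, and $\omega$ restricts to a Hadamard state on it. In view of Proposition \ref{prop:exact} and (\ref{eq:positive}) it remains to estimate $Q[g]-Q[\eta]$.

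The Ricci tensor is quasilinear, so the formula for $c_0$ and Lemma \ref{lem:local}(ii) give
\begin{align}
c_0[g_{\rho}]-c_0[g]&=\int\big((\theta*\theta)^{(\rho)}*R_{\mu\nu}-R_{\mu\nu}\big)Z^{\mu\nu}[g]\,\rd x+O(\rho)\,.\notag
\end{align}
We write $Z[g]=Z[\eta]+(Z[g]-Z[\eta])$. The first part is a fixed test function and contributes $O(\rho)$, as we see by moving the convolution onto it. The second part is supported in $B_1$ and has $L^2$-norm $O(\epsilon)$. Since $\theta*\theta$ is supported in $B_1$ and has integral one, we find
\begin{align}
|c_0[g_{\rho}]-c_0[g]|&\le C\rho+C\epsilon\,m(\rho)\,.\notag
\end{align}
Combining this with (\ref{eq:expansion}), for $g$ and for $\eta$, we obtain
\begin{align}
\int_0^{\rho_0}\big(|\cR_g|+|\cR_{\eta}|\big)\frac{\rd\rho}{\rho}&\le C(\rho_0+\epsilon)+C\epsilon\int_0^1m(\rho)\frac{\rd\rho}{\rho}\,.\notag
\end{align}
For $\rho\ge\rho_0$ we use $|\cR_g-\cR_{\eta}|\le C\epsilon\rho^{-4}$, which follows from Theorem \ref{thm:green} and Lemma \ref{lem:local}(i). That lemma also gives $|\Lambda[g]-\Lambda[\eta]|\le C\epsilon$. Taking $\rho_0=\epsilon^{1/5}$ we arrive at
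\begin{align}
|Q[g]-Q[\eta]|&\le C\epsilon^{\frac15}+C\epsilon\int_0^1m(\rho)\frac{\rd\rho}{\rho}\,,\notag
\end{align}
and the first term is at most $\delta/2$ when $\epsilon_0$ is small enough.\hfill$\Box$\medskip

We now replace the assumptions on the chart by geometric ones. An orthonormal frame at $p\in M$, with future pointing timelike vector, identifies $T_pM$ with $\R^4$. We call a length $r>0$ a \emph{regular scale} for this frame when
\begin{enumerate}[(i)]
\item $\exp_p$ maps $B_{20r}$ diffeomorphically onto an open set $\cO\subset M$, and
\item every causal curve with endpoints in $\exp_p(B_{2r})$ is contained in $\cO$.
\end{enumerate}
These conditions play the role of the distance to the boundary in \cite{FR}. Some assumption of this kind is necessary, because a flat spacetime with a short compact direction has a large negative Casimir energy density. We extend the frame to $\cO$ by parallel transport along radial geodesics, measure tensors by the Euclidean norm of their components, and set
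\begin{align}
\kappa:=\sup_{\cO}|\Riem|\,,\qquad\kappa_0:=\sup_{\cO}|\Ric|\,,\qquad\kappa_1:=\sup_{\cO}|\nabla\Ric|\,.\notag
\end{align}
When $\kappa r^2$ is small, Lemma \ref{lem:chart} provides coordinates $y$ which are $C^1$-close to the normal coordinates at $p$. We let $t$ be the normalization of $\partial_{y^0}$ and $F_r:=r^{-2}F(y/r)$.

\begin{theorem}\label{thm:geometric}
For every $F\in C_0^{\infty}(B_1,\R)$ and $\delta>0$ there are $\epsilon_2,C>0$ such that, in every four-dimensional globally hyperbolic spacetime, for every regular scale $r$ with $\kappa r^2\le\epsilon_2$ and all Hadamard states $\omega$,
\begin{align}
\omega(\Tren(t^{\mu}t^{\nu}F_r^2))\ge&-\frac{1}{r^4}\left(\frac{\|\partial_0^2F\|_2^2}{16\pi^2}+\delta\right)
-C\kappa\kappa_0\log\left(1+\frac{r\kappa_1}{\kappa_0}\right)\notag\\
&-C\frac{\kappa_0}{r^2}\left(|\beta_1|+|\beta_2|+\left|\log\frac{r}{\ell}\right|\right)\,.\notag
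\end{align}
If $\Ric$ is a constant multiple of $g$ on $\cO$, in particular if $\kappa_0=0$, then the last two terms can be omitted.
\end{theorem}
\begin{proof*}
Replacing $(g,\omega_2,\ell)$ by $(r^{-2}g,r^2\omega_2,\ell/r)$ multiplies every term by $r^4$, so we may assume $r=1$. By Lemma \ref{lem:chart}, the chart $y$ satisfies the hypotheses of Theorem \ref{thm:chart} with $\epsilon\le C\kappa$. Its Christoffel symbols are bounded, so $m(\rho)\le C\min(\kappa_0,\rho(\kappa_0+\kappa_1))$ and
\begin{align}
\epsilon\int_0^1m(\rho)\frac{\rd\rho}{\rho}&\le C\kappa\kappa_0+C\kappa\kappa_0\log\left(1+\frac{\kappa_1}{\kappa_0}\right)\,.\notag
\end{align}
We apply Theorem \ref{thm:chart} with $\delta/2$ and absorb $C\kappa\kappa_0\le C\epsilon_2^2$ in the other half of $\delta$. This proves the claim for $\ell=1$ and $\beta_1=\beta_2=0$.

By (\ref{eq:Tren}) and (c), any other choice adds a combination of $I$ and $J$ whose coefficients are bounded by $C(|\beta_1|+|\beta_2|+|\log\ell|)$. By (\ref{eq:ricci}) the averages of $I$ and $J$ are $O(\kappa_0)$. On an Einstein spacetime $\kappa_1=0$ and $I=J=0$.
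\end{proof*}

\begin{remark}\label{rem:wormhole}
Suppose that $g$ solves the semiclassical Einstein equation with Planck length $\ell_P$, where the source is $\omega(\Tren)$ together with classical matter obeying the weak energy condition. If $r$ is as in Theorem \ref{thm:geometric} and the Einstein tensor satisfies $G_{\mu\nu}t^{\mu}t^{\nu}\le-L^{-2}$ on the support of $F_r\not\equiv0$, then
\begin{align}
r^4&\le C\ell_P^2L^2\left(1+|\beta_1|+|\beta_2|+\left|\log\frac{r}{\ell}\right|+\log(1+r^3\kappa_1)\right)\,.\notag
\end{align}
Up to logarithms, this is the relation $r\lesssim\sqrt{\ell_PL}$ that drives the arguments of \cite{FR,PF97}.
\end{remark}

\section{Unbounded negative energy at bounded curvature}\label{sec:example}

To see that the logarithm is needed we consider, for $0<\kappa\le1$ and $k\ge2$, the metric
\begin{align}
g=-(\rd x^0)^2+(\rd x^1+b\,\rd x^2)^2+(\rd x^2)^2+(\rd x^3)^2\,,\qquad b=\kappa k^{-2}\cos(kx^3)\,,\label{eq:metric}
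\end{align}
on $\R^4$. It is ultrastatic and globally hyperbolic, $\det g=-1$, and $\|g-\eta\|_{C^2}\le C\kappa$ uniformly in $k$. In particular its curvature is $O(\kappa)$. The vector field $t=\sqrt2\,\partial_0+\partial_1$ is a Killing field with $g(t,t)=-1$, so its orbits are geodesics.

The spatial part of $-\Box_g$ is $P=-\partial_1^2-(\partial_2-b\partial_1)^2-\partial_3^2$. On $L^2(\R^3)$ we have $P\ge-\frac13\Delta$, so the quadratic form of $P^{-1/2}$ is finite on test functions. The ground state
\begin{align}
\omega_2&=\tfrac12P^{-\frac12}\exp\big(-i(x^0-x'^0)P^{\frac12}\big)\notag
\end{align}
therefore exists, and it is Hadamard \cite{SV}. Its energy density $\mathcal E=\omega(\Tren)t^{\mu}t^{\nu}$ is a periodic function of $x^3$ alone. We denote the mean over a period by a bar.

\begin{theorem}\label{thm:example}
For the ground state of the metric (\ref{eq:metric}),
\begin{align}
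\overline{\mathcal E}&=-\frac{\kappa^2}{3840\pi^2}\log k+O(\kappa^2)\,,\notag
\end{align}
where the implicit constant depends only on $\ell,\beta_1,\beta_2$.
\end{theorem}
\begin{proof*}
Any expression of weight four in $b$ has mean $O(\kappa^2)$. Indeed, the $n$th derivative of $b$ is $O(\kappa k^{n-2})$, which settles all monomials with two or more differentiated factors, and $A(b)b''''$ has the same mean as $-A'(b)b'b'''$. This applies to the last three terms of (\ref{eq:Tren}). For $W=\omega_2-H$ we have
\begin{align}
2[(\nabla^{\lambda}\otimes\nabla_{\lambda})W]&=\Box[W]-[\Box_xW]-[\Box_{x'}W]\,.\notag
\end{align}
Here $\Box[W]=\partial_3^2[W]$ has mean zero, and the other two terms have weight four by (a). Thus $\overline{\mathcal E}$ is the mean of $[(t\otimes t)W]$ up to $O(\kappa^2)$.

We separate the two points by $\xi>0$ in the $x^1$-direction. The scaling argument of (\ref{eq:scaling}), now at the fixed spacelike vector $z=(0,1,0,0)$, shows that $(t\otimes t)H=\sum_{j=0}^4h_j\xi^{-j}+h'\log\xi+o(1)$ uniformly in $x^3$, where $h_0$ has weight four. Let $N(\xi)$ be the value of $(t\otimes t)\omega_2$ at these points. Up to $O(\kappa^2)$, $\overline{\mathcal E}$ is then the constant term in the expansion of $\overline{N}(\xi)$ in negative powers of $\xi$ and $\log\xi$.

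At equal times a single time derivative of $\omega_2$ is a multiple of the delta distribution, so the mixed terms in $t\otimes t$ do not contribute. In terms of integral kernels this leaves
\begin{align}
N(\xi)=P^{\frac12}(\xi)-\frac12\partial_{\xi}^2P^{-\frac12}(\xi)
&=-\frac{1}{2\sqrt{\pi}}\int_0^{\infty}\big(s^{-\frac32}+s^{-\frac12}\partial_{\xi}^2\big)e^{-sP}(\xi)\,\rd s\,.\notag
\end{align}
The subordination formulae hold pointwise off the diagonal because the heat kernel has Gaussian upper bounds \cite{Aro}.

A Fourier transform in $(x^1,x^2)$ turns $P$ into $-\partial_3^2+p_1^2+(p_2-bp_1)^2$. We apply the Feynman-Kac formula, with a Brownian bridge for the generator $\partial_3^2$ which returns to $x^3$ after time $s$. Let $b_*$ and $v$ be the time average and the time variance of $b$ along the path. The time average of the potential is $(1+v)p_1^2+(p_2-b_*p_1)^2$. Integrating first over $p_2$ and then over $p_1$ we find
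\begin{align}
e^{-sP}(\xi)&=(4\pi s)^{-\frac32}\,\mathbb E\left[(1+v)^{-\frac12}\exp\left(-\frac{\xi^2}{4s(1+v)}\right)\right]\,.\notag
\end{align}

We now put $\tau=k^2s$ and $\lambda=k^2\xi^2/4$, and we include the mean over $x^3$ in the expectation. By Brownian scaling $v=\kappa^2k^{-4}X_{\tau}$, where $X_{\tau}\in[0,1]$ is the time variance of the cosine along a bridge of duration $\tau$ whose starting point is uniform in $[0,2\pi]$. Hence
\begin{align}
\overline{N}(\xi)&=\frac{k^4}{32\pi^2}\int_0^{\infty}\mathbb E\,f\Big(\kappa^2k^{-4}X_{\tau},\frac{\lambda}{\tau}\Big)\frac{\rd\tau}{\tau^3}\,,\label{eq:N}\\
f(v,q)&:=\left(-2(1+v)^{-\frac12}+(1+v)^{-\frac32}-2q(1+v)^{-\frac52}\right)e^{-\frac{q}{1+v}}\,.\notag
\end{align}
We write $f=f_0(q)+vf_1(q)+v^2f_2(q)+v^3f_3(v,q)$. Here $f_0,f_1,f_2$ are polynomials times $e^{-q}$, $f_1(0)=-\frac12$, and $f_3$ is bounded and continuous on $[0,1]\times[0,\infty)$.

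The time variance is half the mean square difference between two independent times. An increment of the bridge over a fraction $\alpha$ of its duration is Gaussian with variance $2\tau\alpha(1-\alpha)$. Averaging over the starting point and using the symmetry $\alpha\leftrightarrow1-\alpha$ we obtain
\begin{align}
\mathbb EX_{\tau}&=\frac12\int_0^1\big(1-e^{-\tau\alpha(1-\alpha)}\big)\rd\alpha=\frac{\tau}{12}-\frac{\tau^2}{120}+O(\tau^3)\,.\notag
\end{align}
Expanding the cosine around the starting point also gives $\mathbb EX_{\tau}^2=c\tau^2+O(\tau^{5/2})$ and $\mathbb EX_{\tau}^3\le C\min(1,\tau^3)$.

If a bounded measurable function satisfies $M(\tau)=m_1\tau+m_2\tau^2+O(\tau^{5/2})$ at $0$, then for $i=1,2$ and $\lambda\to0$
\begin{align}
\int_0^{\infty}M(\tau)f_i\Big(\frac{\lambda}{\tau}\Big)\frac{\rd\tau}{\tau^3}&=\frac{m_1}{\lambda}\int_0^{\infty}f_i(q)\,\rd q-m_2f_i(0)\log\lambda+\mathrm{const}+o(1)\,.\notag
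\end{align}
This follows by subtracting $m_1\tau+m_2\tau^21_{\tau<1}$ from $M$ and applying dominated convergence to the rest.

Since $\log\lambda=2\log k+2\log\xi-\log4$, we can now read off the constant term of (\ref{eq:N}). The term $f_0$ gives a multiple of $\xi^{-4}$ and does not contribute. The term $f_1$ contributes
\begin{align}
\frac{\kappa^2}{32\pi^2}\left(-\frac{2\log k}{240}+O(1)\right)\,.\notag
\end{align}
The term $f_2$ contributes $O(\kappa^4k^{-4}\log k)$, and the term $f_3$ converges, as $\xi\to0$, to a limit of size $O(\kappa^6k^{-8})$. Both are $O(\kappa^2)$, which proves the theorem.
\end{proof*}

Let us take $\kappa=(\log k)^{-1/3}$ and $k\to\infty$. Then $g\to\eta$ in $C^2(\R^4)$, so the curvature radius tends to infinity, while $\overline{\mathcal E}\to-\infty$. There is a complete timelike geodesic along which the energy density is constant and at most $\overline{\mathcal E}$. Thus no worldline QEI can have a bound which depends only on the sampling function and on a bound for the curvature, whatever the renormalization constants.

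The same holds for spacetime averages. The mean of $\int\mathcal EF^2\rd x$ over translates of $F$ in the $x^3$-direction is $\|F\|_2^2\,\overline{\mathcal E}$, so some translate gives at most this value. After a translation and a boost which takes $t$ to $\partial_0$, Theorem \ref{thm:chart} applies for small $\kappa$, with $\epsilon\le C\kappa$ and $m(\rho)\le C\kappa\min(1,k\rho)$. The last term of (\ref{eq:chart}) then has size at most $C\kappa^2\log k$. By Theorem \ref{thm:example} this order is attained.

\section{Discussion}\label{sec:discussion}

Theorems \ref{thm:geometric} and \ref{thm:example} determine when the flat inequality (\ref{eq:flat}) may be used below the curvature radius. In vacuum and Einstein spacetimes it may be used as it stands, with an arbitrarily small loss in the constant. In the presence of matter there is a correction, which grows logarithmically with the gradient of the Ricci tensor. We add three comments.

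The first concerns applications. The counterexample requires the curvature to oscillate on a scale that is exponentially small in $(\kappa r^2)^{-2}$. If the curvature does not vary on scales below the Planck length, the logarithm is at most of order $\log(r/\ell_P)$. The order of magnitude reasoning of Ford and Roman therefore survives, cf.\ Remark \ref{rem:wormhole}, although their hypothesis fails as a mathematical statement. The effect in Theorem \ref{thm:example} is quadratic in the curvature, so a first order calculation cannot detect it.

The second concerns the method. The Hadamard parametrix served only to identify finitely many local terms, and no reference state had to be estimated. Every uniform bound came from the classical commutator function. This is why Theorem \ref{thm:chart} needs only a Lipschitz and $H^2$ bound on the metric, together with a Dini condition in $L^2$ on the Ricci tensor.

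The third concerns what remains open. The profile $F$ may be arbitrarily narrow in space, but the threshold for $\kappa r^2$ depends on it, and we have not computed this threshold numerically. We do not know whether a QEI on a single worldline holds in vacuum under a curvature bound alone. We expect that massive scalar fields and the Maxwell field can be treated along the same lines, because their energy densities are again sums of squares, but we have not carried this out.

\appendix

\section{Coordinates from curvature bounds}\label{app:chart}

A curvature bound does not control the derivatives of the metric in normal coordinates, so we need a better chart. Results of this type were proved in \cite{And,CL} under conditions on the Ricci tensor, and in \cite{RT} for general connections with bounded coefficients and bounded curvature. We give a direct proof of the version that we use. Its first step follows the idea of the almost linear coordinates of Jost and Karcher \cite{JK}.

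\begin{lemma}\label{lem:chart}
There are universal constants $\epsilon_3,C>0$ with the following property. Let $r$ be a regular scale with $\kappa r^2\le\epsilon_3$, and let $x$ denote the normal coordinates on $\cO$. In units where $r=1$ there is a smooth chart $y$ on $\{|x|<5\}$ such that $\|y-x\|_{C^1}\le C\kappa$, the components of the metric in this chart satisfy $\|g-\eta\|_*\le C\kappa$ on $\{|y|<3\}$, and every causal curve with endpoints in $\{|y|<1\}$ is contained in $\{|y|<3\}$.
\end{lemma}
\begin{proof*}
Let $E_A$ be the radially parallel frame. Along a radial geodesic $c(s)=sx$ the field $J(s)=s\,\partial_{\mu}$ is a Jacobi field. The Jacobi equation, written in the frame, shows that $\partial_{\mu}=E_{\mu}+O(\kappa)$, so $g=\eta+O(\kappa)$ on $B_{20}$. Integrating $\nabla_{\dot c}\nabla_JE_A=R(\dot c,J)E_A$ gives $|\nabla E_A|\le C\kappa$. Parallel transport along any curve in $B_{20}$ of bounded coordinate length therefore has the matrix $1+O(\kappa)$ in the coordinate basis.

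It follows that for $|q|\le1$ the map $\exp_q$ is defined on $B_{15}$, with $\exp_q(v)=q+v+O(\kappa)$. A Jacobi field along such a geodesic with $J(0)=0$ and $|J'(0)|=1$ has $J(1)=J'(0)+O(\kappa)$ and $J'(1)=J(1)+O(\kappa)$. By the first relation the differential of $\exp_q$ is $1+O(\kappa)$, so $\exp_q$ is a diffeomorphism onto a set containing $B_{13}$. On $B_{13}$ the world function $\sigma_q=\frac12g_q(\exp_q^{-1},\exp_q^{-1})$ has gradient $x-q+O(\kappa)$, and the second relation gives $\nabla^2\sigma_q=g+O(\kappa)$.

Let $q_{\mu}$ be the unit point on the $\mu$th axis. We define $z^{\mu}=\eta^{\mu\mu}(\sigma_0-\sigma_{q_{\mu}})+\mathrm{const}$, without summation and with $z(0)=0$. Then $\rd z^{\mu}=\rd x^{\mu}+O(\kappa)$ and $\nabla^2z^{\mu}=O(\kappa)$. Thus $z$ is a chart whose range contains $B_{12}$ and whose Christoffel symbols $\Gamma^l_{ij}$ are $O(\kappa)$.

To gain one more derivative we work in the chart $z$ and solve
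\begin{align}
\sum_{i=0}^3\big(\partial_i^2y^{\mu}-\Gamma^l_{ii}\partial_ly^{\mu}\big)=0\quad\mathrm{in}\ B_{10}\,,\qquad y^{\mu}=z^{\mu}\quad\mathrm{on}\ \partial B_{10}\,.\notag
\end{align}
This is a small perturbation of the Dirichlet problem for the Euclidean Laplacian $\Delta$. A Neumann series and the $L^p$ estimates for $\Delta$ (\cite{GT} Ch.~9) give a smooth solution with $\|y-z\|_{W^{2,8}}\le C\kappa$, and hence $\|y-z\|_{C^1}\le C\kappa$.

The covariant Hessian $h_{ij}=\nabla_i\nabla_jy^{\mu}$ is symmetric, with $\sum_ih_{ii}=0$ and $\|h\|_{L^8}\le C\kappa$. By the Ricci identity, $f_{ijl}:=\partial_ih_{jl}-\partial_jh_{il}$ is a sum of contractions of $\Riem\otimes\rd y^{\mu}$ and $\Gamma\otimes h$, so $\|f\|_{L^8}\le C\kappa$. The vanishing of the trace gives $\sum_i\partial_ih_{il}=\sum_if_{ili}$, and therefore
\begin{align}
\Delta h_{jl}&=\sum_i(\partial_if_{ijl}+\partial_jf_{ili})\,.\notag
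\end{align}
The interior Calder\'on-Zygmund estimate now yields $\|h\|_{W^{1,8}(B_8)}\le C\kappa$. The Christoffel symbols of the chart $y$ are $-\nabla^2y^{\mu}(\partial_{y^{\nu}},\partial_{y^{\lambda}})$, so they are $O(\kappa)$ in $W^{1,8}\subset L^{\infty}$. Since also $g=\eta+O(\kappa)$ in this chart, the bound on $\|g-\eta\|_*$ follows.

Finally, a causal curve with endpoints in $\{|y|<1\}$ lies in $\cO$, because $r$ is a regular scale. There $g=\eta+O(\kappa)$ in normal coordinates, so the curve stays in $\{|x|<2\}\subset\{|y|<3\}$.
\end{proof*}

\end{document}
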